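\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\def\R{\mathbb{R}}
\def\tm{t_{\max}}

\title{A Riccati inequality for the blow-up\\
of a non-local semilinear parabolic equation\\
with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\small\textbf{Abstract.} El Soufi, Jazar and Monneau proved
that, for the mass-conserving heat equation with source $|u|^p$,
$1<p\le 2$, nontrivial solutions with zero mean and nonpositive energy
blow up in finite time. We prove their theorem by differentiating one
quantity, the energy divided by the squared $L^2$-norm, which satisfies
a closed Riccati inequality. The argument takes a few lines, applies to
every $p>1$, and treats zero and negative energy together. It bounds the
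lifespan by $2/((p-1)^2\lambda_1)$, where $\lambda_1$ is the first
positive Neumann eigenvalue.}

\medskip
\noindent{\small\textbf{AMS Subject Classifications:} Primary 35B44;
secondary 35K58, 35K20}

\noindent{\small\textbf{Keywords:} Semilinear parabolic equations,
Non-local term, Blow-up, Lifespan, Dirichlet quotient, Riccati
inequality}

\section{Introduction}

\subsection{Setting of the problem}

Let $\Omega\subset\R^N$ be a bounded connected open set of class $C^2$
and let $p>1$. We are concerned with the problem
\begin{equation}\label{eq:1}
\left\{\begin{array}{ll}
\displaystyle u_t-\Delta u=f(u):=|u|^p-\frac1{|\Omega|}\int_\Omega|u|^p
&\mbox{in }\Omega,\\[3mm]
\displaystyle\frac{\partial u}{\partial n}=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
\begin{equation}\label{eq:2}
u(\cdot,0)=u_0\in C(\overline\Omega),\qquad\int_\Omega u_0=0 .
\end{equation}
Its solution, described in Section 2, lives on a maximal interval
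$[0,\tm)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the
norm and scalar product of $L^2(\Omega)$. The energy of
$v\in C(\overline\Omega)$ is
$$E(v)=\frac12\|\nabla v\|^2-\frac1{p+1}\int_\Omega v|v|^p ,$$
with $E(v)=+\infty$ if $v\notin H^1(\Omega)$. Finally, $\lambda_1>0$ is
the first positive Neumann eigenvalue of $-\Delta$, so that
\begin{equation}\label{eq:poincare}
\|\nabla v\|^2\ge\lambda_1\|v\|^2\quad\mbox{for }v\in H^1(\Omega)
\mbox{ with }\int_\Omega v=0 .
\end{equation}

\subsection{Motivation of the problem}

For the source $|u|^{p-1}u$ on a bounded domain, Ball \cite{Ball}
obtains blow-up from H\"older's inequality
$\int_\Omega|u|^{p+1}\ge c\|u\|^{p+1}$. For (\ref{eq:1}) the relevant
integral is $\int_\Omega u|u|^p$, and no such bound holds: the integral
vanishes when $u$ takes two opposite values on two halves of $\Omega$.
El Soufi, Jazar and Monneau \cite{EJM} found a substitute for $p\le2$ by
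combining maximum principles with a Gamma-convergence estimate.

The purpose of this note is to show that one need not compare the energy
with any superquadratic power of $\|u\|$. The quotient $-2E(u)/\|u\|^2$
has the dimension of an inverse time, and its derivative is bounded
below by a multiple of its own square.

\subsection{Main result}

\begin{theo}\label{th:main}
\textbf{(Blow-up for nonpositive energy, $1<p<+\infty$)}\\
Let $u$ be the solution of (\ref{eq:1})--(\ref{eq:2}), with
$u_0\not\equiv0$ and $E(u_0)\le0$, and set
$$T=\frac{2}{(p-1)^2\lambda_1}.$$
Then $\tm\le T$, and
\begin{equation}\label{eq:growth}
\|u(t)\|\ge\|u_0\|\Big(1-\frac tT\Big)^{-\frac1{p-1}}
\quad\mbox{for }0\le t<\tm .
\end{equation}
In particular the solution cannot exist in $L^2(\Omega)$ for all $t>0$,
and if $u\in L^\infty_{loc}([0,T);L^2(\Omega))$, then
$\|u(t)\|\to+\infty$ as $t\to T^-$.
\end{theo}

\begin{rem}
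For $1<p\le2$, the last sentence is \cite[Theorem 1.1]{EJM}. Its second
half is conditional, here as in that paper (see \cite[Remark 1.2]{EJM}).
The time $T$ is only an upper bound for $\tm$, and it is not claimed
that the $L^2$-norm becomes infinite at $\tm$.
\end{rem}

\subsection{Brief review of the literature}

The problem goes back to Budd, Dold and Stuart \cite{BDS}, for $p=2$ and
$N=1$. Blow-up for $p>2$ was conjectured in \cite{EJM} and proved by
Jazar and Kiwan \cite{JK}, whose direct proof also covers $p\le2$. They
follow the concavity method of Levine \cite{Levine}. In that method one
introduces $h(t)=\int_0^t\|u\|^2$, proves
$hh''\ge\frac{p+1}2(h'-h'(0))^2$, shows that $h'$ grows enough to absorb
$h'(0)$ at large times, and derives a contradiction from the concavity
of a negative power of $h$.

The shortest earlier argument we know, and the closest to ours, is that
of Haraux and Weissler \cite[pp.~185--186]{HW}, in the form given by
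Cazenave, Dickstein and Weissler \cite[Section 3]{CDW}. It was written
for local equations but carries over to (\ref{eq:1}). One first shows
that $-E(u)/\|u\|^{p+1}$ is nondecreasing. One then inserts the
resulting bound in the equation for $\|u\|^2$ and obtains a second
differential inequality, which gives the blow-up. That inequality is
empty when $E(u_0)=0$, so this case needs a further step and a restart
at a later time.

We use the same two identities as \cite{HW,CDW}, and the Cauchy--Schwarz
inequality in the same way. The difference is that we divide the energy
by $\|u\|^2$. The first differential inequality then closes on itself
and already gives the blow-up. The intermediate monotonicity formula,
the substitution and the separate zero-energy case all disappear, and
there is no auxiliary primitive or large-time argument. We have not
found this form of the proof in the literature.

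Two further ideas should be credited. For the linear heat equation our
quotient is, up to sign, the Dirichlet quotient $\|\nabla u\|^2/\|u\|^2$
of the theory of backward uniqueness \cite{AN,BT}. Also, lifespan bounds
that are uniform over data of nonpositive energy have been obtained for
related problems by combining concavity with Poincar\'e's inequality;
see for instance \cite[Section 3.2]{SWY}.

\subsection{Organization of the article}

Section 2 fixes the notion of solution and checks the two standard
identities on which all the proofs above rest. Theorem \ref{th:main} is
proved in Section 3.

\section{Local existence result and energy identities}

The Neumann Laplacian generates an analytic semigroup $e^{t\Delta}$ on
$C(\overline\Omega)$ (Stewart \cite{Stewart}), and $f$ is Lipschitz on
bounded subsets of this space. The general theory of semilinear
equations \cite[Chapter 7]{Lun} therefore gives the following statement.
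It serves only to define the solution, which is the one considered in
\cite{EJM}.

\begin{theo}\textbf{(Local existence)}\\
There is a unique maximal solution
$u\in C([0,\tm);C(\overline\Omega))$ of
\begin{equation}\label{eq:duhamel}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}f(u(s))\,ds .
\end{equation}
It belongs to $C^1((0,\tm);C(\overline\Omega))$, and for $0<t<\tm$ the
function $u(t)$ lies in $H^2(\Omega)$ and (\ref{eq:1}) holds. If
$\tm<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded as $t\to\tm$.
\end{theo}

From now on $E(t)=E(u(t))$ and $F(t)=\|u(t)\|^2$.

\begin{lem}\label{lem:id}\textbf{(Energy identities)}\\
For $0<t<\tm$ we have $\int_\Omega u(t)=0$, $E(t)\le E(u_0)$, and
\begin{align}
E'&=-\|u_t\|^2,\label{eq:E}\\
\tfrac12F'&=-2E+\frac{p-1}2\left(\|\nabla u\|^2-2E\right).\label{eq:F}
\end{align}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:id}}\\
Integrating (\ref{eq:1}) over $\Omega$ gives $\int_\Omega u_t=0$, hence
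$\int_\Omega u=0$. The non-local term, which is constant in $x$, is thus
orthogonal to both $u$ and $u_t$. Multiplying (\ref{eq:1}) by $u$ gives
$\frac12F'=-\|\nabla u\|^2+\int_\Omega u|u|^p$, and this is (\ref{eq:F})
because $\int_\Omega u|u|^p=\frac{p+1}2(\|\nabla u\|^2-2E)$.

By Green's formula,
$$\|\nabla u(t)\|^2-\|\nabla u(s)\|^2
=-\langle\Delta u(t)+\Delta u(s),\,u(t)-u(s)\rangle ,$$
and $\Delta u=u_t-f(u)$ is continuous in time with values in
$L^2(\Omega)$. So $E$ is $C^1$ on $(0,\tm)$, with
$E'=-\langle\Delta u+|u|^p,u_t\rangle=-\|u_t\|^2$.

Finally, let $u_0\in H^1(\Omega)$; otherwise $E(u_0)=+\infty$. The
spectral theorem gives $\|\nabla e^{s\Delta}v\|\le\|\nabla v\|$ and
$\|\nabla e^{s\Delta}v\|\le s^{-1/2}\|v\|$, so (\ref{eq:duhamel}) yields
$\|\nabla u(s)\|\le\|\nabla u_0\|+O(\sqrt s)$ as $s\to0$. Since
$u(s)\to u_0$ uniformly, $\limsup_{s\to0}E(s)\le E(u_0)$. As $E$ is
nonincreasing, $E(t)\le E(u_0)$. \hfill$\square$

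\section{Blow-up: proof of Theorem \ref{th:main}}

\noindent\textbf{Proof of Theorem \ref{th:main}}\\
By Lemma \ref{lem:id} we have $E\le0$, so $F'\ge0$ and $F\ge F(0)>0$. On
$(0,\tm)$, set
$$q=-\frac{2E}F\ge0,\qquad
g=\frac{F'}{2F}=\frac{\langle u,u_t\rangle}{\|u\|^2}.$$
Dividing (\ref{eq:F}) by $F$ and using (\ref{eq:poincare}), we get
\begin{equation}\label{eq:g}
g\ \ge\ g-q\ \ge\ \frac{p-1}2\,(\lambda_1+q)\ >\ 0 .
\end{equation}
By (\ref{eq:E}), the Cauchy--Schwarz inequality $\|u_t\|^2/F\ge g^2$,
and (\ref{eq:g}),
\begin{equation}\label{eq:riccati}
q'=\frac{2\|u_t\|^2}F-2gq\ \ge\ 2g(g-q)\ \ge\
\frac{(p-1)^2}2\,(\lambda_1+q)^2 .
\end{equation}
Thus the function $1/(\lambda_1+q)$, which never exceeds $1/\lambda_1$,
has derivative at most $-(p-1)^2/2$. Hence
\begin{equation}\label{eq:end}
0<\frac1{\lambda_1+q(t)}\le\frac1{\lambda_1}-\frac{(p-1)^2}2\,t
=\frac{(p-1)^2}2\,(T-t)\quad\mbox{for }0<t<\tm ,
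\end{equation}
which proves $\tm\le T$.

Moreover, (\ref{eq:g}) and (\ref{eq:end}) give
$(\log\|u\|)'=g\ge\frac1{(p-1)(T-t)}$, and (\ref{eq:growth}) follows by
integration. If $u$ exists on all of $[0,T)$, then (\ref{eq:growth})
forces $\|u(t)\|\to+\infty$ as $t\to T^-$. \hfill$\square$

\bigskip

The following remarks are not needed for the proof.

\begin{rem}\textbf{(Role of Poincar\'e's inequality)}\\
Inequality (\ref{eq:poincare}) serves only to make $T$ explicit. Since
$u(t)$ is nonzero and has zero mean, $\|\nabla u(t)\|>0$, and the same
computation gives $q'>\frac{(p-1)^2}2q^2$. No nonnegative function
satisfies this on a half-line.
\end{rem}

\begin{rem}\textbf{(Weak solutions)}\\
The conclusion cannot be avoided by continuing $u$ beyond $\tm$ as a
weak solution that obeys the energy inequality. Indeed, let
$u\in W^{1,2}_{loc}([0,\tau);L^2(\Omega))$ with $u(0)=u_0\not\equiv0$,
and put $e(t)=\int_0^t\|u_t\|^2$. Suppose that, for almost every $t$,
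the function $u(t)\in H^1(\Omega)\cap L^{p+1}(\Omega)$ has zero mean,
(\ref{eq:F}) holds, and $E(t)+e(t)\le0$. Then $F$ is nondecreasing, the
function $q=2e/F$ is locally absolutely continuous, and (\ref{eq:g}) and
(\ref{eq:riccati}) hold almost everywhere. So $\tau\le T$, and
(\ref{eq:growth}) holds on $[0,\tau)$.
\end{rem}

\begin{rem}\textbf{(The converse)}\\
For any solution and $0<s<t<\tm$, identity (\ref{eq:E}) gives
$$\|u(t)-u(s)\|^2\le(t-s)\int_s^t\|u_t\|^2=(t-s)\,\big(E(s)-E(t)\big).$$
Hence the $L^2$-norm can blow up in finite time only if the energy tends
to $-\infty$. This recovers \cite[Theorem 1.3]{EJM}.
\end{rem}

\end{document}
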